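\documentclass[a4paper,UKenglish]{lipics-v2019}

\title{The Complexity of the Strahler Number of a Parity Game}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\keywords{parity game, Strahler number, register game, universal tree,
  progress measure, fine-grained complexity}

\nolinenumbers
\hideLIPIcs

\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Nats}{\mathbb{N}}
\newcommand{\Str}{\mathrm{Str}}
\newcommand{\PStr}{\mathrm{Str}_{\mathrm{pm}}}
\newcommand{\Dbl}{\mathrm{Dbl}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Rel}{\mathrm{Rel}}
\newcommand{\seq}[1]{\left\langle #1 \right\rangle}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\link}[1]{\xrightarrow{\,#1\,}}
\newcommand{\unit}[1]{\mathbf{1}_{#1}}

\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\theoremstyle{plain}

\begin{document}

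\maketitle

\begin{abstract}
  The Strahler number of a parity game measures how much branching its
  attractor decompositions need, and it is within one of Lehtinen's
  register number.
  Parity games are now known to be solvable in polynomial time.
  It is proved that the Strahler number is harder to find than the winner,
  and its complexity is determined:
  on games with $n$ vertices it can be computed in time $n^{\lg n + O(1)}$
  but, under the Strong Exponential Time Hypothesis, not in time
  $n^{(1-\varepsilon) \lg n}$ for any $\varepsilon > 0$.
  This holds even for games in which every cycle is even.

  It is shown that the hardness survives approximation.
  Under the Exponential Time Hypothesis, time $n^{\Omega(\log n)}$ is
  needed to tell games of Strahler number at most $\frac12 \lg n$ from
  games of Strahler number at least $(1-\varepsilon) \lg n$, which is
  close to the largest value possible.
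  The same time is needed to solve register games, and to compute the
  least succinct progress measures of Jurdzi\'nski and Lazi\'c~(2017), by
  any algorithm.

  Daviaud, Jurdzi\'nski, and Thejaswini~(2020) have solved games with $d$
  priorities and Strahler number~$k$ in polynomial time when
  $k \cdot \lg(d/k) = O(\log n)$.
  Under the Exponential Time Hypothesis, their criterion turns out to be
  the boundary of polynomial time for recognizing such games.
\end{abstract}

\section{Context}

\subparagraph*{Parity Games.}
Deciding who wins a parity game~\cite{EJ91,Zie98} is the algorithmic core
of model checking for fixpoint logics and of emptiness testing for automata
on infinite trees.
The first quasi-polynomial algorithm is due to Calude, Jain, Khoussainov,
Li, and Stephan~\cite{CJKLS17}, and it was followed by the succinct progress
measures of Jurdzi\'nski and Lazi\'c~\cite{JL17} and by the register games
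of Lehtinen~\cite{Leh18,LB20}.
In 2026, a polynomial-time algorithm has been obtained by
OpenAI~\cite{Ope26}; see the accounts by Fearnley~\cite{Fea26} and
Comin~\cite{Com26}.
It rests on a numerical search for the fixed point of a contraction, and
its exponent is large.
Using an algorithm of Hajiaghayi and Mittal, Comin~\cite{Com26} derives the
bound $O(m + n^{40}(d+1))$ for games with $n$ vertices, $m$ edges, and $d$
priorities.

\subparagraph*{Strahler Number.}
The quasi-polynomial algorithms do more than name the winner: they look for
a winning strategy of a simple shape.
Daviaud, Jurdzi\'nski, and Thejaswini~\cite{DJT20} have made this precise
by defining the Strahler number of a parity game.
They have proved that it matches the number of registers needed in
Lehtinen's games, and they have used Strahler-universal trees to solve games
of Strahler number~$k$ in time $n^{O(1)} \cdot (d/2k)^k$.
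Since $k \leq \lg n + 1$, this is at most $n^{\lg n + O(1)}$.

Any way of removing the factor $(d/2k)^k$ from this search would give a
combinatorial polynomial-time algorithm for parity games.
Now that the winner can be found in polynomial time, one may well expect
that the factor can be removed.
We show that, under standard hypotheses, it cannot.

\subparagraph*{Related Work.}
Czerwi\'nski, Daviaud, Fijalkow, Jurdzi\'nski, Lazi\'c, and
Parys~\cite{CDFJLP19} have proved that universal trees have
quasi-polynomial size.
This limits algorithms that walk through such a tree leaf by leaf, but not
algorithms that reach the same result in large jumps.
Koh and Loho~\cite{KL22} have designed an algorithm of the latter kind,
which performs strategy iteration over succinct and Strahler-universal
trees.

The closest hardness result that we know of is due to Gajarsk\'y, Lampis,
Makino, Mitsou, and Ordyniak~\cite{GLMMO15}, who give parameterized lower
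bounds for finding dominions with few vertices.
A dominion of small Strahler number may have any number of vertices, so the
two problems differ.
Ganardi and Lohrey~\cite{GL25} study the complexity of Strahler numbers of
trees that are given explicitly or by grammars.
We are not aware of an earlier super-polynomial lower bound on the time
needed to compute the Strahler number, or the register number, of a game.

\subparagraph*{Our Contributions.}
We determine the complexity of the Strahler number of a parity game.
Under the Strong Exponential Time Hypothesis (SETH) it is
$n^{(1+o(1)) \lg n}$, so lifting over Strahler-universal trees is optimal
down to the leading constant in the exponent
(Theorems~\ref{thm:upper} and~\ref{thm:seth}).
The reduction behind this result expresses $t$ independent choices among
$N$ alternatives using Strahler number $t+1$, about $2tN$ priorities, and
only $O(2^t + tN)$ additional vertices.

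Under the weaker Exponential Time Hypothesis (ETH), we show that time
$n^{\Omega(\log n)}$ is needed even to approximate the Strahler or the
register number within a factor smaller than two
(Theorem~\ref{thm:approx}), and to compute least succinct progress measures
(Theorem~\ref{thm:succinct}).
In particular, no efficient pivoting rule makes the algorithm of Koh and
Loho polynomial.
Finally, we prove a converse to the $k \cdot \lg(d/k) = O(\log n)$
criterion of Daviaud et al.\ (Theorem~\ref{thm:tradeoff}).

We do not improve the running time for deciding the winner, and our lower
bounds do not apply to that problem.
They show that these quasi-polynomial algorithms solve a strictly harder
one.

\section{Games, Attractor Decompositions, and Progress Measures}

\subparagraph*{Strategies, Traps, and Attractors.}
We use the terminology of~\cite{DJT20}.
A \emph{parity game}~$\Gc$ is a finite directed graph $(V, E)$ without dead
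ends, in which each vertex~$v$ belongs to Steven or to Audrey and has a
\emph{priority} $\pi(v) \in \{0, \dots, d\}$.
The bound~$d$ is even, $n$ is the number of vertices, and in running times
we assume that $2 \leq d = O(n)$.
A cycle is \emph{even} if its highest priority is even.
We write $\Gc \cap S$ and $\Gc \setminus S$ for the parts of~$\Gc$ induced
by $S$ and by $V \setminus S$.

A \emph{strategy} (for Steven) is a set of edges that contains all edges
leaving Audrey's vertices and at least one edge leaving each of Steven's
vertices.
A set of vertices is a \emph{trap} (for Audrey) if some strategy has no edge
that leaves it.
The \emph{attractor} to a set~$B$ consists of the vertices from which Steven
can force a visit to~$B$.
It comes with a strategy whose edges, outside~$B$, stay in the attractor and
form no cycle.
We call $\Gc$ a \emph{Steven game} if it has a strategy with only even
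cycles.
Every parity game splits into two winning regions, one of which induces a
Steven game and the other a game with the dual property.

\subparagraph*{Attractor Decompositions and Their Strahler Numbers.}
The \emph{Strahler number} $\Str(T)$ of a one-node tree is~$1$.
For any other rooted tree, let $a$ be the largest Strahler number of a
subtree rooted at a child of the root.
Then $\Str(T) = a$ if just one child attains~$a$, and $\Str(T) = a+1$
otherwise.
Pruning a tree does not increase its Strahler number, and inserting nodes
with one child does not change it.

A \emph{$d$-attractor decomposition} of~$\Gc$ is a sequence
$\Hc = \seq{A, (S_1, \Hc_1, A_1), \dots, (S_\ell, \Hc_\ell, A_\ell)}$
with the following properties.
The set $A$ is the attractor to the vertices of priority~$d$, and
$\Gc_1 = \Gc \setminus A$.
For each~$i$:
\begin{itemize}
\item
  $S_i$ is a non-empty trap in~$\Gc_i$ with priorities at most $d-2$, and
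  $\Hc_i$ is a $(d-2)$-attractor decomposition of $\Gc \cap S_i$;
\item
  $A_i$ is the attractor to $S_i$ in~$\Gc_i$, and
  $\Gc_{i+1} = \Gc_i \setminus A_i$.
\end{itemize}
Finally, $\Gc_{\ell+1}$ is empty.
The tree of~$\Hc$ has the trees of $\Hc_1, \dots, \Hc_\ell$ attached to its
root, and $\Str(\Hc)$ is the Strahler number of that tree.
The \emph{Strahler number} $\Str(\Gc)$ of a Steven game is the least
$\Str(\Hc)$ over its $d$-attractor decompositions.
For an arbitrary game, it is the larger of the values for the two winning
regions, where the value for Audrey's region is defined dually.

\subparagraph*{Progress Measures.}
A \emph{label} is a tuple $\seq{m_{d-1}, m_{d-3}, \dots, m_1}$ over~$\Nats$
or another linear order.
Its \emph{$p$-truncation}, written $\cdot|_p$, keeps the components whose
index is at least~$p$.
Tuples are compared lexicographically.
Given an assignment $\mu$ of labels to vertices, an edge $(v, u)$ is
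\emph{progressive} if $\mu(v)|_{\pi(v)} \geq \mu(u)|_{\pi(v)}$, with strict
inequality when $\pi(v)$ is odd.
If the progressive edges form a strategy, then $\mu$ is a
\emph{progress measure}~\cite{Jur00}.

The tree \emph{generated} by a set of labels has their prefixes as nodes,
and the tree of~$\mu$ is generated by its values.
We write $\PStr(\Gc)$ for the least Strahler number of the tree of a
progress measure on a Steven game~$\Gc$.

\begin{theorem}[\cite{DJT20}]
\label{thm:djt}
  For every Steven game~$\Gc$, the following hold.
  \begin{enumerate}
  \item
    $\Str(\Gc) \leq \PStr(\Gc) \leq \Str(\Gc) + 1$, and both numbers are at
    most $\min(\lg n, d/2) + 1$.
  \item
    $\Str(\Gc)$ equals the defensive register number of~$\Gc$, and it
    differs from the register number by at most~$1$.
  \item
    For $k \leq \min(\lg n, d/2) + 1$, one can decide whether
    $\PStr(\Gc) \leq k$ in time $n^{O(1)} \cdot (d/2k)^k$.
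  \end{enumerate}
\end{theorem}
The third item is obtained by lifting over the $k$-Strahler-universal tree
of~\cite{DJT20}, which decides whether some progress measure has a tree that
embeds in it.
By its inductive definition, that universal tree itself has Strahler number
at most~$k$, so the test is exact.

\subparagraph*{Hypotheses and Selection Circuits.}
\emph{ETH} asserts that, for some $\delta > 0$, satisfiability of 3-CNF
formulas with $\nu$ variables cannot be decided in time $O(2^{\delta\nu})$.
\emph{SETH} asserts that for every $\delta > 0$ there is a $q$ such that
satisfiability of $q$-CNF formulas cannot be decided in time
$O(2^{(1-\delta)\nu})$~\cite{IP01}.
For fixed~$q$, we may assume that there are $\nu^{O(1)}$ clauses, none of
them empty.

A \emph{$t \times N$ circuit} is a monotone Boolean circuit, with AND and OR
gates of arbitrary positive fan-in, whose inputs are divided into
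\emph{classes} $X_1, \dots, X_t$ of size~$N$ each.
A set $Y$ of inputs \emph{satisfies} the circuit if the output gate is true
when exactly the inputs in~$Y$ are true.
It is \emph{tight} on~$X_j$ if $|Y \cap X_j| \leq 1$, and it is a
\emph{selection} if it has exactly one input from every class.
The circuit is \emph{selectable} if some selection satisfies it.
By monotonicity, it is selectable as soon as some satisfying set is tight on
all classes.
The next proposition is the usual grouping of variables; see, for example,
P\u{a}tra\c{s}cu and Williams~\cite{PW10}.

\begin{proposition}
\label{prop:grouping}
  Let $N$ be a power of two.
  A CNF formula with $m$ clauses and at most $t \lg N$ variables can be
  turned, in time $N \cdot (m t \lg N)^{O(1)}$, into a $t \times N$ circuit
  with $m+1$ gates that is selectable if and only if the formula is
  satisfiable.
\end{proposition}

\begin{proof}
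  Add dummy variables and form $t$ groups of $\lg N$ variables.
  Let $X_j$ be the set of assignments to the $j$-th group.
  Take the conjunction, over all clauses, of the disjunction of the inputs
  that satisfy the clause.
\end{proof}

\section{Computing the Strahler Number by Lifting}

Theorem~\ref{thm:djt} determines the Strahler number up to an error of one.
In this section we remove that error, so that our upper and lower bounds
concern the same problem.

\begin{theorem}
\label{thm:upper}
  For $k \leq \min(\lg n, d/2) + 1$, one can decide whether a parity game
  has Strahler number at most~$k$ in time $n^{O(1)} \cdot (d/2k)^k$.
  Hence the Strahler number can be computed in time $n^{\lg n + O(1)}$.
\end{theorem}

\begin{proof}
  The winning regions can be found in polynomial time~\cite{Ope26,Com26},
  so by duality it suffices to consider a Steven game~$\Gc$.
  Obtain $\Gc^+$ by raising all priorities by~$2$, adding for each vertex
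  $v$ a vertex $v^-$ of priority~$1$ whose only edge leads to~$v$, and
  replacing each original edge $(u, v)$ by $(u, v^-)$.
  We prove that $\PStr(\Gc^+) = \Str(\Gc) + 1$.
  The theorem then follows from the third item of Theorem~\ref{thm:djt},
  because factors of $d$ and of $2^{O(k)}$ are polynomial in~$n$.

  Adding $v^-$ to every set that contains~$v$ turns a $d$-attractor
  decomposition of~$\Gc$ into a $(d+2)$-attractor decomposition of~$\Gc^+$
  with the same tree.
  Hence $\PStr(\Gc^+) \leq \Str(\Gc) + 1$.

  For the converse, we adapt the translation from measures to
  decompositions used in~\cite{DJT20}.
  Let $\mu$ be a progress measure on~$\Gc^+$, and note that
  $\mu(v^-) > \mu(v)$ for all~$v$.
  Let $T_\tau$ be the subtree of the tree of~$\mu$ rooted at node~$\tau$.
  Call an edge $(u, v)$ of~$\Gc$ \emph{good} if $(u, v^-)$ is progressive.
  For even~$p$, call a non-empty set $S \subseteq V$
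  \emph{$(p, \tau)$-closed} if every $v \in S$ has priority at most~$p$
  in~$\Gc$, has a good edge into~$S$, and satisfies $\mu(v)|_{p+2} = \tau$.
  We show by induction on~$p$ that $\Gc \cap S$ then has a $p$-attractor
  decomposition of Strahler number at most $\Str(T_\tau) - 1$.
  This suffices, as $V$ is $(d, \seq{})$-closed.

  Take a good edge $(u, v)$ inside~$S$.
  Then $\tau = \mu(v)|_{p+2} \leq \mu(v^-)|_{p+2} \leq \mu(u)|_{p+2} = \tau$,
  so $\mu(v)$ and $\mu(v^-)$ are distinct leaves of~$T_\tau$ and
  $\Str(T_\tau) \geq 2$.
  This settles the case in which the attractor to priority~$p$ in
  $\Gc \cap S$ is all of~$S$, which includes the case $p = 0$.

  Otherwise, remove that attractor.
  While the remaining game $\Gc_i$ is non-empty, let $\tau_i$ be the least
  value of $\mu(\cdot)|_p$ on it, let $S_i$ be the set of its vertices that
  attain~$\tau_i$, and remove the attractor to~$S_i$.
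  Every vertex of~$\Gc_i$ has a good edge in~$\Gc_i$, since all of Audrey's
  edges are good and removing attractors takes no edge from a remaining
  vertex of Steven.
  Along a good edge in~$\Gc_i$, the value $\mu(\cdot)|_p$ does not increase,
  and it decreases if the source has priority $p-1$ in~$\Gc$.
  Hence $S_i$ is a trap in~$\Gc_i$ and it is $(p-2, \tau_i)$-closed.
  By induction, it has a decomposition of Strahler number at most
  $\Str(T_{\tau_i}) - 1$.
  The nodes $\tau_i$ are distinct children of~$\tau$, and the claim follows.
\end{proof}

The rest of the paper deals with the following two questions.

\begin{question}
\label{question:exact}
  Is the factor $(d/2k)^k$ in Theorem~\ref{thm:upper} necessary?
\end{question}
\begin{question}
\label{question:robust}
  Does polynomial time suffice if we only ask for a close approximation, or
  if we replace Strahler-universal trees by succinct trees?
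\end{question}
Theorems~\ref{thm:seth} and~\ref{thm:tradeoff} answer the first one
positively, and Theorems~\ref{thm:approx} and~\ref{thm:succinct} answer the
second one negatively, all under ETH or SETH.

\section{Loops and Bridges}

This section provides the obstruction that we use to bound Strahler numbers
from below.

\begin{definition}[Loops and bridges]
  A \emph{loop} is a closed walk with at least one edge.
  For every integer $a \leq 1$, all loops are \emph{$a$-loops}.
  For $a \geq 1$, an \emph{$a$-bridge} is a walk $W \cdot P \cdot W'$ in
  which $W$ and $W'$ are $a$-loops and whose highest priority is odd.
  An \emph{$(a+1)$-loop} is a loop that has an $a$-bridge as a contiguous
  part.
\end{definition}

A loop that has an $a$-loop as a contiguous part is itself an $a$-loop.
In particular, every $(a+1)$-loop is an $a$-loop.

\begin{lemma}
\label{lem:loops-decompositions}
  If every strategy in a Steven game~$\Gc$ contains an $a$-loop, then
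  $\Str(\Gc) \geq a$.
\end{lemma}

\begin{proof}
  By induction on~$d$, we associate with every $d$-attractor decomposition
  $\Hc$ a strategy~$\sigma$ such that, for all $a \geq 1$, an $a$-bridge
  in~$\sigma$ implies $\Str(\Hc) \geq a+1$, and an $a$-loop in~$\sigma$
  implies $\Str(\Hc) \geq a$.
  The second implication is trivial for $a = 1$ and otherwise follows from
  the first one.

  Let $\Hc = \seq{A, (S_1, \Hc_1, A_1), \dots, (S_\ell, \Hc_\ell, A_\ell)}$,
  and let $\sigma_i$ be associated with~$\Hc_i$.
  At Steven's vertices, $\sigma$ follows $\sigma_i$ on~$S_i$, takes any edge
  at priority~$d$, and follows the attractor strategies elsewhere.
  Arrange the vertices in the blocks
  $A, S_1, A_1 \setminus S_1, \dots, S_\ell, A_\ell \setminus S_\ell$, in
  this order.
  An edge of~$\sigma$ whose source does not have priority~$d$ never leads to
  a later block.
  Such edges form no cycle in~$A$ or in $A_i \setminus S_i$.
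  So a loop in~$\sigma$ that avoids priority~$d$ lies in some~$S_i$, and it
  is a loop in~$\sigma_i$.

  Let $W \cdot P \cdot W'$ be an $a$-bridge in~$\sigma$.
  It avoids priority~$d$, so $W$ lies in some~$S_i$ and $W'$ lies in
  some~$S_j$.
  If $i \neq j$, then $\Str(\Hc_i) \geq a$ and $\Str(\Hc_j) \geq a$.
  If $i = j$, then the whole bridge lies in~$S_i$ and
  $\Str(\Hc_i) \geq a+1$.
  In both cases $\Str(\Hc) \geq a+1$.
\end{proof}

\begin{lemma}
\label{lem:loops-measures}
  The labels on an $a$-loop of progressive edges generate a tree of
  Strahler number at least~$a$.
\end{lemma}

\begin{proof}
  This is clear for $a \leq 1$.
  Otherwise, the loop contains an $(a-1)$-bridge $W \cdot P \cdot W'$ with
  an odd highest priority~$p$.
  Along the bridge, $p$-truncations never increase, and they decrease after
  each vertex of priority~$p$.
  They are therefore constant on~$W$ and on~$W'$, priority~$p$ occurs only
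  inside~$P$, and the two constants differ.
  By induction, two distinct nodes of equal depth are roots of subtrees of
  Strahler number at least $a-1$.
\end{proof}

\section{Selector Games}

In this section we express selectability of a circuit as a bound on the
Strahler number.

\begin{theorem}
\label{thm:exact}
  For every $t \times N$ circuit with $g$ gates, there is a parity
  game~$\Gc$ with only even cycles, at most $g + 9 \cdot 2^t + 3tN$
  vertices, and priorities at most $2tN + 2$, such that:
  \begin{itemize}
  \item
    if the circuit is selectable then $\Str(\Gc) = \PStr(\Gc) = t+1$;
  \item
    otherwise, $\PStr(\Gc) \geq \Str(\Gc) \geq t+2$.
  \end{itemize}
  The game can be built in time quasi-linear in its number of edges.
\end{theorem}

The idea is as follows.
In a tree of Strahler number~$a+1$, the nodes of Strahler number~$a+1$ form a
path.
Suppose that this path ends in a subtree~$L$, and that two further subtrees
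$K$ and~$F$, each of Strahler number~$a$, follow~$L$ from left to right.
Both must branch off the path, so $K$ is separated from~$F$ at least as high
up as it is separated from~$L$.
A move from $K$ back to~$L$ through an odd priority bounds the height of the
latter separation from below.
A move from $K$ forward to~$F$ through an even priority bounds the height of
the former from above.
We tie one pair of such moves to each input of a class, in such a way that
any two pairs are incompatible.
All $N$ inputs share the same $L$ and~$F$, which is why $2^t$ and $N$ are
added rather than multiplied in Theorem~\ref{thm:exact}.

\subparagraph*{Fragments and Operations on Them.}
Fix a $t \times N$ circuit.
A \emph{fragment} is like a parity game, except that vertices of
priority~$0$ may also have \emph{loose edges}, which carry an input of the
circuit in place of a target.
A fragment has an even \emph{ceiling}, which bounds its priorities, and a
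\emph{hub}, which is an Audrey vertex of priority~$0$ with a self-loop.
Unless stated otherwise, new vertices belong to Audrey and have
priority~$0$.
We write $u \link{p} v$ for a path of two edges from $u$ to~$v$ through a
new vertex of priority~$p$, called a \emph{link}.

There are two basic fragments, both with ceiling~$0$.
Fragment $H_1$ is a hub alone.
Fragment $C$ consists of a hub and the gates of the circuit, where the OR
gates belong to Steven.
The hub has an edge to the output gate.
Each gate has edges to the gates that it reads, and loose edges carrying the
inputs that it reads.

\begin{definition}[Doubling, selection, and release]
  \leavevmode
  \begin{enumerate}
  \item
    Let $F$ have ceiling~$p$.
    Fragment $\Dbl(F)$ consists of two copies of~$F$, with hubs $r$
    and~$r'$, and of the paths $r \link{p+2} r'$ and $r' \link{p+1} r$.
    Its hub is~$r$ and its ceiling is $p+2$.
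  \item
    Let $X_j = \{x_1, \dots, x_N\}$, and suppose that no loose edge of~$F$
    carries an input from~$X_j$.
    Fragment $\Sel_j(K, F)$ contains disjoint copies of $K$, of
    $L = \Dbl(F)$, and of~$F$, with hubs $r$, $r_L$, and~$r_F$.
    Let $p$ be the largest of their ceilings.
    We add a Steven vertex~$s$, \emph{entries} $e_1, \dots, e_N$, and, for
    $i = 1, \dots, N$:
    \begin{gather*}
      r \to s \to e_i, \qquad
      e_i \link{p+2i-1} r_L, \qquad
      e_i \link{p+2i} r_F, \\
      r_L \link{p+2N} r, \qquad
      r_F \link{p+1} r.
    \end{gather*}
    Each loose edge of~$K$ that carries~$x_i$ gets the target~$e_i$.
    The hub is~$r$ and the ceiling is $p+2N$.
  \item
    Fragment $\Rel_j(K)$ is~$K$ with each loose edge that carries an input
    from~$X_j$ turned into a self-loop.
  \end{enumerate}
\end{definition}

All fragments in this section and the next one are built from $H_1$ and~$C$
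by these operations.
We keep parallel self-loops distinct during the analysis; merging them
changes no Strahler number.

\begin{proposition}
\label{prop:even}
  Every cycle in such a fragment is even.
\end{proposition}

\begin{proof}
  Only links have odd priorities.
  Consider the second copy of~$F$ in a doubling, or the copy of $L$ or~$F$
  in a selection.
  Its hub is not the hub of the result, so later operations add no edges
  into it, and the only edges out of it that they add are its former loose
  edges.

  A cycle through $r' \link{p+1} r$ or $r_F \link{p+1} r$ must enter the
  copy of~$F$ from which that link is reached, and it can only do so
  through an even link of higher priority.
  A cycle through $e_i \link{p+2i-1} r_L$ must leave~$L$.
  It does so through the link of priority $p+2N$, or through an entry of a
  later selection, which is followed by a link of still higher priority.
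  Thus no odd link has the highest priority on a cycle.
\end{proof}

\subparagraph*{From Selections to Progress Measures.}
Suppose that a selection~$Y$ satisfies the circuit.
The \emph{idle} vertices are the gates that are false under~$Y$, the entries
for inputs outside~$Y$, and the links that follow those entries.
All other vertices are \emph{live}.
Given labels for the live vertices of a fragment, call an edge \emph{fine} if
it is a progressive edge between live vertices or a loose edge that carries
an input from~$Y$.
An \emph{$a$-labelling} of a fragment with ceiling~$p$ assigns labels
in~$\Nats^{p/2}$ to its live vertices so that:
\begin{itemize}
\item
  every live Steven vertex has a fine edge, and all edges of live Audrey
  vertices are fine;
\item
  the labels include the zero vector, and they generate a tree of Strahler
  number at most~$a$.
\end{itemize}

\begin{lemma}
\label{lem:labelling}
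  Fragments $H_1$ and $C$ have $1$-labellings.
  If $K$ and $F$ have $a$-labellings, then $\Rel_j(K)$ has an $a$-labelling,
  and $\Dbl(F)$ and $\Sel_j(K, F)$ have $(a+1)$-labellings.
  If a fragment~$\Gc$ with a positive ceiling and no loose edges has an
  $a$-labelling, where $a \geq 2$, then $\PStr(\Gc) \leq a$.
\end{lemma}

\begin{proof}
  In $H_1$ and~$C$, all labels are empty.
  The conditions hold because the output gate is true, a true OR gate has a
  true argument, and a true AND gate has only true arguments.
  A release keeps the labelling, since self-loops of priority~$0$ are
  progressive.

  For the other operations, pad the labels of the parts with leading zeros.
  Write $\unit{o}$ for the vector with $1$ at the odd index~$o$ and $0$
  elsewhere.
  \emph{Shifting} a part means adding the same multiple of~$\unit{o}$ to all
  its labels, for some $o$ above its ceiling.
  This keeps its fine edges fine.

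  In $\Dbl(F)$, shift the second copy by $\unit{p+1}$.
  Label the even link by~$0$ and the odd link by~$\unit{p+1}$.
  The four new edges are progressive, and the tree has two subtrees of
  Strahler number at most~$a$.

  In $\Sel_j(K, F)$, let $x_i \in Y$ and $o = p+2i-1$.
  Use the $(a+1)$-labelling of~$L$, shift~$K$ by~$\unit{o}$, and shift~$F$
  by $2 \cdot \unit{o}$.
  Label $s$, $e_i$, and the two links after~$e_i$ by~$\unit{o}$.
  Label the link after~$r_L$ by~$0$, and the link after~$r_F$ by
  $2 \cdot \unit{o}$.
  Every edge from a live vertex into one of these six vertices has a source
  of priority~$0$ whose label is at least that of the target.
  This includes the former loose edges of~$K$ that carry~$x_i$.
  The four edges that leave live links are progressive too:
  \begin{itemize}
  \item
    after the odd priorities $o$ and $p+1 \leq o$, the component with
    index~$o$ drops from $1$ to~$0$ and from $2$ to~$1$, respectively;
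  \item
    the even priorities $o+1$ and $p+2N$ exceed~$o$, and all components
    with an index above~$o$ are zero.
  \end{itemize}
  The six new labels already occur in the parts.
  So, below a path, the tree has three subtrees, of Strahler numbers at most
  $a+1$, $a$, and~$a$.

  For the last claim, let $M$ be the largest first component of a label.
  Apart from self-loops of priority~$0$, the idle vertices induce an acyclic
  graph.
  Number them $1, 2, \dots$ so that its edges lead to smaller numbers, and
  give the $i$-th one the label $\seq{M+i, 0, \dots, 0}$.
  All edges leaving idle vertices are then progressive, so we have a
  progress measure.
  The root has only gained subtrees of Strahler number~$1$, which keeps the
  Strahler number at most~$a$.
\end{proof}

\subparagraph*{From Strategies to Loops.}
Strategies in fragments are defined as in games, with loose edges counted as
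edges.
A strategy induces strategies in all the copies from which the fragment is
built.
Once a strategy is fixed, we say that a fragment \emph{has an $a$-loop} if
its own non-loose strategy edges contain an $a$-loop that starts at its hub.
We say that it \emph{requests} an input if such edges lead from its hub to a
loose strategy edge that carries the input.
By induction on gates, the inputs requested by~$C$ always satisfy the
circuit.

\begin{lemma}
\label{lem:selector}
  Fix a strategy and an integer~$a$.
  \begin{enumerate}
  \item
    If both copies of~$F$ in $\Dbl(F)$ have $a$-loops, then $\Dbl(F)$ has an
    $(a+1)$-loop.
  \item
    If $K$ and all three copies of~$F$ in $\Sel_j(K, F)$ have $a$-loops,
    then $\Sel_j(K, F)$ has an $(a+1)$-loop.
  \item
    If, in addition, $K$ has an $(a+1)$-loop or requests two inputs
    from~$X_j$, then $\Sel_j(K, F)$ has an $(a+2)$-loop.
  \end{enumerate}
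\end{lemma}

\begin{proof}
  Hubs have self-loops, so for $a \leq 0$ all conclusions follow from the
  first two items for $a = 1$.
  Let $a \geq 1$.

  For the first item, take $r \link{p+2} r'$, the loop at~$r'$,
  $r' \link{p+1} r$, and the loop at~$r$.
  The last three pieces form an $a$-bridge with highest priority $p+1$.

  For the other items, call an index~$i$ \emph{used} if the strategy has a
  path $P_i$ from $r$ to~$e_i$ whose priorities are at most~$p$.
  The choice at~$s$ makes some index used, and $i$ is used whenever $K$
  requests~$x_i$.
  For a used~$i$, let $W_i$ consist of $P_i$, $e_i \link{p+2i} r_F$, the
  $a$-loop of~$F$, $r_F \link{p+1} r$, and the $a$-loop of~$K$.
  Its last three pieces form an $a$-bridge.
  So $W_i$ is an $(a+1)$-loop, with highest priority $p+2i$.
  This proves the second item.

  Now let $i$ be used, and let $W$ be an $(a+1)$-loop at~$r$ whose
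  priorities are less than $p+2i-1$.
  By the first item, $L$ has an $(a+1)$-loop~$W'$.
  Then $W$, $P_i$, $e_i \link{p+2i-1} r_L$, and~$W'$ form an
  $(a+1)$-bridge, and $r_L \link{p+2N} r$ closes it to an $(a+2)$-loop.
  It remains to find $W$ and~$i$.
  If $K$ has an $(a+1)$-loop, take that loop and any used index.
  If $K$ requests $x_{i'}$ and~$x_i$ with $i' < i$, take $W = W_{i'}$.
\end{proof}

Let $H_{j+1} = \Dbl(H_j)$.
Fragment~$H_j$ has $3 \cdot 2^{j-1} - 2$ vertices, ceiling $2j-2$, a
$j$-labelling, and a $j$-loop.
These fragments are a variant of Lehtinen's games of large register
number~\cite{Leh18,LB20}.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
  Let $G_0 = C$, let $G_j = \Sel_j(G_{j-1}, H_j)$ for $j = 1, \dots, t$, and
  let $\Gc = G_t$.
  The loose edges of~$G_j$ carry inputs from $X_{j+1}, \dots, X_t$, so $\Gc$
  is a game.
  Its cycles are even by Proposition~\ref{prop:even}.
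  A selection adds $3|F| + 3N + 5$ vertices to~$K$, which here is
  $9 \cdot 2^{j-1} + 3N - 1$, and the ceiling of~$G_j$ is $2jN + 2$ for
  $j \geq 1$.
  This gives the bounds on size and priorities.

  If the circuit is selectable, then by Lemma~\ref{lem:labelling} each $G_j$
  has a $(j+1)$-labelling, and $\PStr(\Gc) \leq t+1$.
  Whether or not it is selectable, the second item of
  Lemma~\ref{lem:selector} shows that $G_j$ has a $(j+1)$-loop under every
  strategy.
  Hence $\Str(\Gc) \geq t+1$ by Lemma~\ref{lem:loops-decompositions}.

  Suppose that the circuit is not selectable, and fix a strategy.
  We show by induction that if the set of inputs requested by~$G_j$ is tight
  on $X_{j+1}, \dots, X_t$, then $G_j$ has a $(j+2)$-loop.
  For $j = 0$ the premise is false, because the requested set satisfies the
  circuit.
  Let $j \geq 1$ and assume the premise.
  Every input from $X_{j+1}, \dots, X_t$ that $G_{j-1}$ requests is also
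  requested by~$G_j$.
  So either $G_{j-1}$ requests two inputs from~$X_j$, or its requests are
  tight on $X_j, \dots, X_t$ and it has a $(j+1)$-loop.
  In both cases, the third item of Lemma~\ref{lem:selector} applies with
  $a = j$.
  For $j = t$ the premise is empty, so $\Str(\Gc) \geq t+2$.
  The inequality $\Str(\Gc) \leq \PStr(\Gc)$ completes both cases.
\end{proof}

\section{A Gap of Factor Two}

In the game of Theorem~\ref{thm:exact}, Steven pays for requesting two inputs
from a class with one unit of the Strahler number.
We now make these payments accumulate, and we use an error-correcting code to
force him to pay in almost every class.
Codes are an established means of creating gaps in parameterized problems;
see, for example, Marx~\cite{Mar13}.
Call a circuit \emph{$h$-robustly unselectable} if every set that satisfies
it is tight on at most $h$ classes.

\begin{lemma}
\label{lem:gap-game}
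  For every $t \times N$ circuit with $g$ gates, one can build, in time
  polynomial in its size, a game~$\Gc$ with only even cycles and with
  between $4^t(g+1)$ and $4^t(g+N+3)$ vertices, such that:
  \begin{itemize}
  \item
    if the circuit is selectable then $\Str(\Gc) \leq t+1$;
  \item
    if the circuit is $h$-robustly unselectable then
    $\Str(\Gc) \geq 2t+1-h$.
  \end{itemize}
  Here the size is that of~$\Gc$.
\end{lemma}

\begin{proof}
  Let $G_0 = C$, let $G_j = \Sel_j(G_{j-1}, \Rel_j(G_{j-1}))$, and let
  $\Gc = G_t$.
  The size bounds follow from $|G_0| = g+1$ and
  $|G_j| = 4|G_{j-1}| + 3N + 5$.
  The cycles are even by Proposition~\ref{prop:even}, and the first item
  follows from Lemma~\ref{lem:labelling}.

  For the second item, we prove the following by induction on~$j$.
  Under every strategy, if the inputs requested by~$G_j$ are tight on at
  least $c$ of the classes $X_{j+1}, \dots, X_t$, then $G_j$ has a
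  $(2j+1+c-h)$-loop.
  For $j = 0$ the requested set satisfies the circuit, so $c \leq h$ and the
  self-loop at the hub suffices.

  Let $j \geq 1$ and $a = 2j-1+c-h$.
  Fragment~$G_j$ contains four copies of~$G_{j-1}$, namely $K$ and three
  released ones.
  Their hubs are all reachable from the hub of~$G_j$ along strategy edges,
  because entries, links, and hubs belong to Audrey.
  So whatever a copy requests from $X_{j+1}, \dots, X_t$ is also requested
  by~$G_j$.
  By induction, all four copies have $a$-loops.
  If $K$ does not request two inputs from~$X_j$, then its requests are tight
  on at least $c+1$ of the classes $X_j, \dots, X_t$, and it has an
  $(a+1)$-loop.
  By the third item of Lemma~\ref{lem:selector}, $G_j$ has an $(a+2)$-loop,
  as required.
  Finally, take $j = t$ and $c = 0$, and apply
  Lemma~\ref{lem:loops-decompositions}.
\end{proof}

\begin{lemma}
\label{lem:code}
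  Let $b \geq 1$ and $N = 2^b \geq t > h \geq 0$.
  A CNF formula~$\varphi$ with at most $(h+1) b$ variables can be turned
  into a $t \times N$ circuit with
  $g = \binom{t}{h+1} \cdot (t b |\varphi|)^{O(1)}$ gates, in time
  polynomial in $g$ and~$N$, which is selectable if $\varphi$ is satisfiable
  and $h$-robustly unselectable otherwise.
\end{lemma}

\begin{proof}
  Identify each class with the field of $N$ elements, and fix distinct
  elements $z_1, \dots, z_t$ of that field.
  Read an assignment to the variables as the coefficients of a polynomial of
  degree at most~$h$.

  For every set $I$ of $h+1$ indices, there is a Boolean circuit of size
  $(t b |\varphi|)^{O(1)}$ that reads the bits of field elements
  $(y_j)_{j \in I}$, interpolates the polynomial~$f$ of degree at most~$h$
  with $f(z_j) = y_j$ for $j \in I$, and tests whether $f$
  satisfies~$\varphi$.
  Push its negations to the inputs.
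  Replace each literal about a bit of~$y_j$ by the disjunction of the
  elements of~$X_j$ that make the literal true.
  The result is a monotone circuit~$C_I$ that reads only the classes indexed
  by~$I$, and that performs the same test whenever exactly one input in each
  of them is true.
  Take the conjunction of all the circuits~$C_I$.

  If $f$ satisfies~$\varphi$, then selecting $f(z_j)$ in each~$X_j$
  satisfies every~$C_I$.
  Conversely, let a satisfying set be tight on the $h+1$ classes indexed by
  some~$I$.
  Enlarge it so that it has exactly one input in each of them.
  It still satisfies~$C_I$, so the interpolated polynomial
  satisfies~$\varphi$.
\end{proof}

\begin{theorem}
\label{thm:approx}
  Assume ETH.
  For every $\varepsilon \in (0, \frac12)$ there is a $c > 0$ such that no
  algorithm running in time $O(n^{c \lg n})$ distinguishes games of Strahler
  number at most $\frac12 \lg n$ from games of Strahler number at least
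  $(1-\varepsilon) \lg n$, even if all their cycles are even.
\end{theorem}

\begin{proof}
  Let $\mathrm{H}$ be the binary entropy function.
  Fix a rational $\eta \in (0, \frac12)$ such that
  $2 - \eta > (1-\varepsilon)(2 + \mathrm{H}(\eta))$.
  Given a 3-CNF formula with a large number $\nu$ of variables, let
  $t = \ceil{\sqrt{\nu}/\eta}$ and $b = h+1 = \ceil{\eta t}$, and apply
  Lemmas~\ref{lem:code} and~\ref{lem:gap-game}.
  Both $g$ and $N$ are at most $2^{(\mathrm{H}(\eta) + o(1)) t}$, and
  $g \geq 3$, so
  \[
    2t + 2 \: \leq \: \lg n \: \leq \: (2 + \mathrm{H}(\eta) + o(1)) \, t\,.
  \]
  If the formula is satisfiable, the Strahler number is at most
  $t+1 \leq \frac12 \lg n$.
  Otherwise, it is at least
  $2t+1-h \geq (2-\eta) t \geq (1-\varepsilon) \lg n$.
  The reduction takes time $2^{O(\sqrt{\nu})}$, and
  $n^{c \lg n} \leq 2^{10 c \nu / \eta^2}$ for large~$\nu$.
  For small enough~$c$, an algorithm as in the statement would refute ETH.
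\end{proof}

By the second item of Theorem~\ref{thm:djt}, approximating the register
number within a factor $2-\varepsilon$ needs time $n^{\Omega(\log n)}$ too.
The register number is the least $k$ for which Steven wins the $k$-register
game from every vertex of his winning region~\cite{Leh18}.
So the same bound applies to solving register games, given $\Gc$ and~$k$.

\section{Least Succinct Progress Measures}

The \emph{succinct tree} of Jurdzi\'nski and Lazi\'c~\cite{JL17} has as its
leaves the $(d/2)$-tuples of bit strings whose total length is at most
$b = \ceil{\lg n}$.
Bit strings are ordered by $0\beta < \epsilon < 1\beta$, where $\epsilon$ is
the empty string, and strings with equal first bits are compared by their
remainders.
Consider the maps that are progress measures with values among these leaves
on some trap, and that equal a greatest element~$\top$ elsewhere.
The pointwise least of them is the \emph{least succinct progress measure},
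and it is the output of the lifting algorithm.

\begin{theorem}
\label{thm:succinct}
  Assume ETH.
  There is a $c > 0$ such that the least succinct progress measure cannot be
  computed in time $O(n^{c \lg n})$.
\end{theorem}

The trees in Lemma~\ref{lem:labelling} have nodes with three children, and
they need more bits than their Strahler numbers suggest.
We therefore use a larger selector whose trees are binary.

\begin{proof}
  Given a 3-CNF formula with $\nu$ variables, apply
  Proposition~\ref{prop:grouping} with $t = \ceil{\sqrt{\nu}}$ and
  $N = 2^t$.
  Let $J_0 = C$, with hub~$r$.
  Obtain $J_j$ from $J_{j-1}$ by adding $N$ copies of~$H_{j+1}$ with hubs
  $r_1, \dots, r_N$, a Steven vertex~$s$, and the paths
  \[
    r \to s \to e_i \link{p+2i} r_i \link{p+2i-1} r
    \qquad (i = 1, \dots, N),
  \]
  where $p$ is the largest ceiling of the parts.
  As before, the loose edges that carry the $i$-th input of~$X_j$ get the
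  target~$e_i$, and the new ceiling is $p+2N$.
  The game~$\Gc$ is $J_t$ together with an isolated vertex that has a
  self-loop and whose priority~$d$ exceeds the ceiling of~$J_t$ by two.
  It has $n = 2^{O(\sqrt{\nu})}$ vertices, and $b \geq t$.
  It suffices to show that the circuit is selectable if and only if, in the
  least succinct progress measure, $r$ has a label whose first component is
  at most~$0^{b-t}$.

  Suppose that a selection satisfies the circuit.
  Keep only $r$, the true gates, the vertices~$s$, and the selected entries
  with their links and their copies of~$H_{j+1}$.
  They form a trap.
  Label it inductively: if the $i$-th input of~$X_j$ is selected and
  $o = p+2i-1$, then leave the labels of~$J_{j-1}$ unshifted, shift the copy
  of~$H_{j+1}$ by~$\unit{o}$, label the odd link by~$\unit{o}$, and label
  $s$, $e_i$, and the even link by~$0$.
  The checks made for doubling in Lemma~\ref{lem:labelling} show that this
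  is a progress measure.
  All components are $0$ or~$1$, so its tree is binary.
  Stage~$j$ joins trees of Strahler numbers at most $j$ and~$j+1$, so the
  final Strahler number is at most $t+1$.

  At each inner node, give the string~$\epsilon$ to a child of the largest
  Strahler number.
  Give the other child, if there is one, the string $0$ or~$1$ according to
  its side.
  Each bit marks a drop in the Strahler number, so no leaf uses more than
  $t$ bits.
  Prefixing all labels with the component~$0^{b-t}$ gives a measure in the
  succinct tree, and the least one is no larger.

  Suppose now that the circuit is not selectable, and fix a strategy.
  We claim that $J_j$ has a $(j+2)$-loop whenever its requests are tight on
  $X_{j+1}, \dots, X_t$.
  This is vacuous for $j = 0$.
  For $j \geq 1$ and a used index~$i$, let $W_i$ go from $r$ through~$e_i$,
  round the $(j+1)$-loop at~$r_i$, and back to~$r$.
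  It is a $(j+1)$-loop with highest priority $p+2i$.
  If $W$ is a $(j+1)$-loop at~$r$ with priorities less than $p+2i-1$, then
  $W_i \cdot W$ ends with a $(j+1)$-bridge, so it is a $(j+2)$-loop.
  If $J_{j-1}$ requests inputs $i' < i$ of~$X_j$, take $W = W_{i'}$.
  Otherwise, induction provides $W$ inside~$J_{j-1}$.

  So every strategy has a $(t+2)$-loop at~$r$.
  If $r$ is not labelled~$\top$, there is such a loop of progressive edges.
  It avoids priority~$d$, so its labels share their first component~$\beta$.
  By Lemma~\ref{lem:loops-measures}, the subtree below~$\beta$ has Strahler
  number at least $t+2$.
  A subtree in which $a$ bits remain has Strahler number at most $a+1$, by
  induction on its height, since all children but one have fewer bits left.
  Hence $\beta$ has fewer than $b-t$ bits.
  Every string that is at most $0^{b-t}$ has $0^{b-t}$ as a prefix, so
  $\beta > 0^{b-t}$.
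\end{proof}

The algorithm of Koh and Loho~\cite{KL22} returns the least progress measure
in the given tree, and on succinct and Strahler-universal trees it spends
polynomial time per iteration.
The least measure in the $k$-Strahler-universal tree reveals whether
$\PStr(\Gc) \leq k$.
So, under ETH, Theorems~\ref{thm:approx} and~\ref{thm:succinct} show that
every polynomial-time pivoting rule needs $n^{\Omega(\log n)}$ iterations in
the worst case, on both families of trees.

\section{Optimality of Strahler-Universal Lifting}

We return to Question~\ref{question:exact}.
The lower bounds in this section come from Theorem~\ref{thm:exact}.
They therefore hold for games with only even cycles, and for $\PStr$ and the
defensive register number as well as for $\Str$.

\begin{theorem}
\label{thm:seth}
  Assume SETH, and let $\varepsilon \in (0, 1)$.
  \begin{enumerate}
  \item
    The Strahler number of a parity game cannot be computed in time
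    $O(n^{(1-\varepsilon) \lg n})$.
  \item
    For every fixed $k \geq 3$, one cannot decide in time
    $O(n^{k-1-\varepsilon})$ whether it is at most~$k$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Take a $q$-CNF formula with $\nu$ variables, for any fixed~$q$.
  We apply Proposition~\ref{prop:grouping} and Theorem~\ref{thm:exact}, and
  we ask whether the Strahler number is at most $t+1$.

  For the first item, let $t = \ceil{\sqrt{\nu}}$ and $N = 2^t$.
  The game has $2^t \cdot \nu^{O(1)}$ vertices and edges, so
  $(\lg n)^2 \leq (1+o(1))\nu$.
  Satisfiability would be decided in time $2^{(1-\varepsilon+o(1))\nu}$.

  For the second item, let $t = k-1$ and $N = 2^{\ceil{\nu/t}}$.
  The game has $O(2^{\nu/t})$ vertices and it is built in time
  $2^{\nu/t} \cdot \nu^{O(1)}$.
  Since $t \geq 2$, satisfiability would be decided in time
  $O(2^{(1-\varepsilon/t)\nu})$.
  In both cases the saving in the exponent is independent of~$q$, which
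  contradicts SETH.
\end{proof}

\begin{corollary}
  Deciding whether a parity game has Strahler number at most~$k$ is
  $\mathrm{W[P]}$-hard with parameter~$k$.
\end{corollary}

\begin{proof}
  It is $\mathrm{W[P]}$-complete to decide whether a monotone circuit with
  $N$ inputs can be satisfied by at most $t$ of them~\cite{ADF95}.
  Make $t$ classes, each a copy of the set of inputs, and replace every
  original input by the disjunction of its $t$ copies.
  The answer is positive exactly if the new circuit is selectable, and
  Theorem~\ref{thm:exact} is a parameterized reduction.
\end{proof}

\begin{theorem}
\label{thm:tradeoff}
  Let $k = k(n)$ and $d = d(n)$ be computable in time polynomial in~$n$, with
  $k \leq \lg n - 4$ and $d \leq n$ for large~$n$.
  Consider the problem of deciding whether a game with $n$ vertices and
  priorities at most~$d$ has Strahler number at most~$k$.
  If $k \cdot \lg(d/k) = O(\log n)$, it is solvable in polynomial time.
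  If $k \cdot \lg(d/k) = \omega(\log n)$, it is not, unless ETH fails.
\end{theorem}

\begin{proof}
  The first claim follows from Theorem~\ref{thm:upper}; for $k > d/2+1$ the
  answer is always positive.
  For the second one, fix a rational $\delta > 0$.
  Given a 3-CNF formula with $\nu$ variables, let $n = 2^{\ceil{\delta\nu}}$
  and $t = k-1$, and let $N$ be the largest power of two that is at most
  $d/8k$.
  Both $k$ and $d/k$ tend to infinity, and
  $t \lg N \geq (k-1)(\lg(d/k) - 4) = \omega(\log n)$.
  So $t \lg N \geq \nu$ for large~$\nu$, and Proposition~\ref{prop:grouping}
  applies.

  The game of Theorem~\ref{thm:exact} has priorities at most
  $2tN + 2 \leq d$, and it has at most
  $\nu^{O(1)} + 9n/32 + 3n/8 \leq n$ vertices.
  Pad it to $n$ vertices with isolated self-loops of priority~$0$.
  They can take the zero label and they destroy no loops, so both cases of
  that theorem persist.
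  An algorithm running in time $n^{O(1)}$ would decide satisfiability in time
  $2^{O(\delta\nu)}$ for every $\delta > 0$, with a hidden constant that does
  not depend on~$\delta$.
\end{proof}

\begin{remark}
  The factor $(d/2k)^k$ in~\cite{DJT20} comes from the term
  $\binom{d/2}{k-1}$ in the size of Strahler-universal trees, which counts
  the ways to choose the $k-1$ levels at which a branch passes to a subtree
  of smaller Strahler number.
  Theorem~\ref{thm:exact} shows that each of those levels can be made to
  carry an independent choice among about $d/2k$ alternatives, and that an
  arbitrary circuit can inspect the choices.
  Lifting thus performs an exhaustive search that is not needed for finding
  the winner.
  Since attractor decompositions have polynomial size, recognizing games of
  Strahler number at most~$k$ is in~NP.
  By Theorems~\ref{thm:upper} and~\ref{thm:approx}, under ETH it is neither
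  in~P nor NP-complete.

  We leave two questions open.
  Can the Strahler number be approximated within some constant factor in
  polynomial time?
  Is there any family of universal trees of quasi-polynomial size whose least
  progress measures can be computed in polynomial time?
\end{remark}

\end{document}
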